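\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{Buyer-Optimal Learning under Any Statistical Measure of Disagreement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Libgober (2026) characterizes buyer-optimal learning when the seller's belief about demand lies in a relative entropy ball around the buyer's. I extend the characterization to every penalty on disagreement that satisfies the data-processing inequality, for every prior and every production cost. No convexity or continuity is required. The buyer uses at most one no-trade signal, and needs none when production is costless. Conditional on trade, she truncates a member of a family of demand curves that does not depend on the prior. I compute these curves for all divergence balls and all convex functions of relative entropy, including Hansen and Sargent's multiplier criterion.
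\end{abstract}

\section{Introduction}

A buyer who decides what to learn about her value also decides which demand curve the seller faces. Roesler and Szentes (2017) show that she does best with a unit-elastic curve, at whose lowest price she always buys. Libgober (2026) lets the seller disagree with her about the distribution of her signal, by at most $\eta$ in relative entropy. With costless production, full trade remains optimal, and each quantity on the unit-elastic curve is reduced just enough to deter the most optimistic seller. With costly production, the same holds conditional on trade, with a larger radius.

This paper asks how much of that conclusion depends on how disagreement is measured and weighed. Libgober extends his zero-cost theorem to balls of smooth, strictly convex, superlinear $f$-divergences. His positive-cost theorem is proved only for relative entropy. Both theorems concern a buyer who treats all beliefs inside a ball alike and ignores those outside it. They do not cover a buyer who takes a belief less seriously the further it is from her own, as in the multiplier criterion of Hansen and Sargent (2001).

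I let Nature choose the seller's belief subject to a penalty. The one substantive assumption on the penalty is that garbling the signal cannot increase it. Theorems \ref{thm:zero} and \ref{thm:cost} solve the buyer's problem for every such penalty, every prior and every cost. Full trade is optimal when the cost is zero, and one no-trade signal suffices otherwise. For each price and each probability of trade there is a best demand curve, which is the same for all priors. The prior determines only the price, the probability of trade and the point at which the curve is cut off.

For a ball of any divergence, the curve is an inversion of unit-elastic demand, computed from distributions on three points. For the multiplier criterion with weight $\theta$ and zero cost, demand $Q$ above the price $r$ solves
\begin{equation}\label{eq:mult}
\theta\, d_{KL}\!\left(\frac rp\,\Big\|\,Q(p)\right)=\int_r^p Q(t)\,dt,\qquad Q(p)\le \frac rp,
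\end{equation}
where $d_{KL}$ is binary relative entropy. The right side is what the buyer would lose if the price rose to $p$. She therefore guards against more disagreement at prices that would hurt her more.

General penalties are harder than balls because Nature can pay to move the price, and what it must pay to reach one price depends on demand at all lower prices. Two arguments deal with this. The first replaces any distribution of nonnegative signals by one with full trade and the same payoff for the buyer. It scales prices down and quantities up by a common factor. The second combines two demand curves that each protect a given price into one that improves on both. It takes the larger of the two profits at each level of surplus lost by the buyer.

\subsection{Related Literature}

The closest work is Libgober (2026). I take from it the model, the entropy inversion, the cutoff price $p^\dagger$ used in Step Two, the idea of conditioning on signals above cost, and the form and verification of the program in Theorem \ref{thm:cost}. Roesler and Szentes (2017) prove their result with a replacement that preserves the seller's profit, and Libgober shows by example that such a replacement may not exist under disagreement. My replacement preserves the buyer's payoff and allows profit to rise.

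The criterion has the form of the variational preferences of Maccheroni, Marinacci and Rustichini (2006), although here Nature's choice matters to the buyer only through the price. Cerreia-Vioglio, Hansen, Maccheroni and Marinacci (2020) use divergence penalties to model concern about misspecification. Lacker (2015) studies abstract divergences and their correspondence with law-invariant risk measures. The passage to quantiles in Step One is standard in that literature, and ironing is borrowed from Myerson (1981).

Disagreement and robustness have also been studied in persuasion. Alonso and C\^amara (2016) allow heterogeneous priors, Kosterina (2022) takes a worst case over the receiver's prior, and Dworczak and Pavan (2022) take one over his other information.

\section{Model}

A seller can produce one unit at cost $c\in[0,1]$. The buyer's value $v$ has an arbitrary distribution $F$ on $[0,1]$ with mean $\mu>0$. She chooses an experiment and privately sees its outcome, and the seller posts a price. She buys when her posterior mean is at least the price.

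\emph{Signals and prices are measured net of cost throughout.} The signal $z$ is the posterior mean of $v-c$. For a distribution $G$ of signals, write
\[
Q_G(p)=\PP_G[z\ge p],\qquad S_G(p)=\int_p^\infty Q_G(t)\,dt,\qquad \Lambda_G(p)=\E_G[\min\{z,p\}].
\]
The first two are demand and buyer surplus, and $S_G+\Lambda_G$ equals the mean of $G$. Let $S_F(p)=\E[(v-c-p)^+]$. As is standard, some experiment induces $G$ if and only if $G$ has mean $\mu-c$ and $S_G\le S_F$. Such a $G$ is \emph{Bayes plausible}. A seller who believes that the signal has distribution $H$ charges
\[
p^*(H)=\min\argmax_{p\ge0}\ pQ_H(p).
\]

\begin{definition}
A \emph{penalty} assigns a number $C(H\|G)\in[0,\infty]$ to each pair of distributions with $H\ll G$, in such a way that $C(G\|G)=0$ and
\begin{equation}\label{eq:dp}
C(KH\|KG)\le C(H\|G)\quad\text{for every Markov kernel }K.
\end{equation}
\end{definition}

The buyer chooses a Bayes plausible $G$ to maximize
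\[
V(G)=\inf_{H\ll G}\ \big\{S_G(p^*(H))+C(H\|G)\big\}.
\]
Let $V^*$ be the supremum of $V$ over Bayes plausible distributions.

\subsection{Discussion}

Condition \eqref{eq:dp} is the data-processing inequality. It makes $C$ invariant to relabeling signals, so the set of labels on which $C$ is defined does not matter. It holds for every $f$-divergence (Liese and Vajda, 2006) and every R\'enyi divergence (van Erven and Harremo\"es, 2014). It is preserved by sums, maxima, minima and nondecreasing transformations. Two classes of penalties have explicit solutions.

A \emph{constraint penalty} takes only the values $0$ and $\infty$. Beliefs with zero penalty are \emph{admissible}. A ball of any of the divergences above gives a constraint penalty.

An \emph{entropy penalty} is $C=\psi(D_{KL})$, where $D_{KL}$ is relative entropy. Here $\psi:[0,\infty)\to[0,\infty]$ is convex, lower semicontinuous and not identically zero, with $\psi(0)=0$, and $\psi(\infty)=\infty$. Define
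\[
\eta(a)=\max\{d\ge0:\psi(d)\le a\},\qquad a\ge0.
\]
This function is finite, nondecreasing, concave and continuous. Libgober's model is the case of constant $\eta(\cdot)$. The multiplier criterion is $\psi(d)=\theta d$, for which $\eta(a)=a/\theta$.

As in Libgober (2026), $H$ is not required to be Bayes plausible, but it gives no weight to events that the experiment rules out. Example \ref{ex:support} shows that the latter restriction cannot be dropped.

\section{Main Result and Proof Idea}

Suppose the buyer aims to trade with certainty at a price $r\in(0,1]$, using a distribution $G$ on $[r,1]$. If the price rises to $p$, she loses
\[
A_G(p)=\int_r^pQ_G(t)\,dt=\Lambda_G(p)-r.
\]

\begin{definition}
A distribution $G$ on $[r,1]$ is \emph{$r$-secure} if $C(H\|G)\ge A_G(p^*(H))$ for all $H\ll G$, or equivalently if $V(G)=S_G(r)$. It is \emph{maximal} if, in addition, $\Lambda_G\ge\Lambda_{G'}$ for every $r$-secure $G'$.
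\end{definition}

Demand is positive at $p^*(H)$, so $A_G(p^*(H))>0$ whenever $p^*(H)>r$. Hence, if $G$ is $r$-secure, the seller charges $r$ under every belief with zero penalty. In particular $p^*(G)=r$, and $pQ_G(p)\le r$ for all $p\ge0$. The \emph{truncation} of $G$ at $B$ is the distribution of $\min\{z,B\}$.

The explicit solutions use two inversions. For a constraint penalty, let $\varphi(y)$ be the supremum of the $x$ for which $\mathrm{Bernoulli}(x)$ is admissible given $\mathrm{Bernoulli}(y)$, and set
\[
J(x)=\max\{y\in[0,1]:\varphi(y)\le x\}.
\]
For entropy penalties I use Libgober's inversion. Write $d_{KL}(x\|y)=x\log\frac xy+(1-x)\log\frac{1-x}{1-y}$. Let $I_N(x)$ be the unique $y\le x$ with $d_{KL}(x\|y)=N$, and let $I_\infty=0$. This function is continuous in $(N,x)\in[0,\infty]\times(0,1]$, nonincreasing in $N$ and nondecreasing in $x$.

\begin{theorem}[$c=0$]\label{thm:zero}
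Let $C$ be any penalty.
\begin{enumerate}
\item[(a)] For each $r\in(0,1]$ there is a unique maximal $r$-secure distribution $G_r$. Write $Q_r$ and $\Lambda_r$ for $Q_{G_r}$ and $\Lambda_{G_r}$.
\item[(b)] For every prior, $V^*=\mu-r^*$, where
\[
r^*=\min\{r\in(0,\mu]:\ \Lambda_r(x)+S_F(x)\ge\mu\text{ for all }x\in[0,1]\}.
\]
The truncation of $G_{r^*}$ with mean $\mu$ is optimal and $r^*$-secure. Thus the buyer's own belief is a worst case, and under every belief with zero penalty trade occurs with probability one at price $r^*$.
\item[(c)] Let $r<p\le1$. For a constraint penalty, $Q_r(p)=J(r/p)$. For an entropy penalty, $Q_r(p)=A'(p)$, where $A$ is the unique solution of
\[
A'(p)=I_{\eta(A(p))}(r/p),\qquad A(r)=0.
\]
\end{enumerate}
\end{theorem}

A constant $\eta(\cdot)$ gives Libgober's solution, and $\eta(a)=a/\theta$ gives \eqref{eq:mult}. Both formulas in (c) compare each price only with $r$. Example \ref{ex:contam} shows that this comparison gives the wrong curve for some other penalties, so parts (a) and (b) need a different argument.

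\subsection{Proving the $c=0$ Theorem}

The proof has four steps. Proofs omitted here are in Section \ref{sec:proofs}.

\medskip
\noindent\textbf{Step One: Describe Nature's Choice Independently of $G$.}
A \emph{distortion} is an absolutely continuous distribution function $h$ on $[0,1]$. Let $C(h)$ be its penalty relative to the uniform distribution. Let $p(h,G)$ be the smallest maximizer of $p\,h(Q_G(p))$ over $p\ge0$. To \emph{iron} $h$ is to replace it by its linear interpolation on countably many disjoint intervals. To \emph{dilute} $h$ by $\beta\in(0,1]$ is to replace it by
\[
h^\beta(y)=\begin{cases}\beta h(y/\beta)&y\le\beta,\\ y&y>\beta.\end{cases}
\]

\begin{lemma}\label{lem:rank}
For all $G$ and $h$ there is $H\ll G$ with $Q_H=h\circ Q_G$ and $C(H\|G)\le C(h)$. For all $H\ll G$ there is $h$ with $Q_H=h\circ Q_G$ and $C(h)\le C(H\|G)$. Hence
\[
V(G)=\inf_h\ \{S_G(p(h,G))+C(h)\}.
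\]
Neither ironing nor dilution increases $C(h)$.
\end{lemma}

In particular, $G$ on $[r,1]$ is $r$-secure if and only if $C(h)\ge A_G(p(h,G))$ for all $h$.

\begin{lemma}\label{lem:usc}
$V$ is upper semicontinuous under weak convergence of distributions on $[-1,1]$. For every $c$, some Bayes plausible distribution attains $V^*$.
\end{lemma}

\noindent\textbf{Step Two: Rescale to Full Trade.}
The next lemma shows that the buyer gains nothing from failing to trade at nonnegative signals.

\begin{lemma}[Rescaling]\label{lem:scale}
Let $G$ be a distribution on $[0,1]$ with mean $m$ and $V(G)>0$, and let $r=m-V(G)$. Then $r>0$, and there is an $r$-secure $G'$ with mean $m$ and $S_{G'}\le S_G$.
\end{lemma}

\begin{proof}
Define $p^\dagger$ by $S_G(p^\dagger)=V(G)$. Since $V(G)\le S_G(p^*(G))$, we have $p^\dagger\ge p^*(G)>0$. Thus $r=\Lambda_G(p^\dagger)\in(0,p^\dagger]$, and
\begin{equation}\label{eq:low}
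pQ_G(p)\le\Lambda_G(p)\le r\qquad\text{for }0\le p\le p^\dagger.
\end{equation}
Let $\beta=r/p^\dagger$. By \eqref{eq:low}, $Q_G(p^\dagger)\le\beta$. So there is a distribution $G'$ on $[r,1]$ with
\[
Q_{G'}(q)=Q_G(q/\beta)/\beta\qquad\text{for }q>r.
\]
Integrating gives
\begin{equation}\label{eq:scaled}
S_{G'}(q)=S_G(q/\beta)\qquad\text{for }q\ge r.
\end{equation}
Hence $S_{G'}(r)=V(G)$, and $G'$ has mean $m$. The inequality $S_{G'}(q)\le S_G(q)$ follows from \eqref{eq:scaled} when $q\ge r$, and from $S_{G'}(q)=m-q$ when $q<r$.

To check security, take $h$ with $q=p(h,G')>r$, so that the seller expects a profit above $r$. Apply the dilution $h^\beta$ to $G$. Since $h^\beta(y)\le\max\{\beta,y\}$, \eqref{eq:low} shows that every price $p\le p^\dagger$ earns at most $r$. A price $p>p^\dagger$ earns
\[
p\,h^\beta(Q_G(p))=\beta p\;h(Q_{G'}(\beta p)),
\]
which is what $\beta p$ earns under $(h,G')$. Therefore $p(h^\beta,G)=q/\beta$, and
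\[
S_{G'}(q)+C(h)\ \ge\ S_G(q/\beta)+C(h^\beta)\ \ge\ V(G)=S_{G'}(r).\qedhere
\]
\end{proof}

\noindent\textbf{Step Three: Combine Secure Distributions.}
Fix $r$, and index prices by the loss they impose on the buyer. For $G$ on $[r,1]$ and $0<a\le S_G(r)$, let
\[
t_G(a)=\min\{p\ge r:A_G(p)=a\},\qquad R_G(a)=t_G(a)\,Q_G(t_G(a)).
\]
Set $R_G(a)=0$ for $a>S_G(r)$. I call $R_G$ the \emph{frontier} of $G$. It gives the seller's true profit at the price that costs the buyer $a$.

\begin{lemma}\label{lem:frontier}
A function $R:(0,\infty)\to[0,\infty)$ is the frontier of some $G$ on $[r,1]$ with $S_G(r)=\bar a$ if and only if:
\begin{enumerate}
\item[(i)] $R$ is left-continuous, positive on $(0,\bar a)$ and zero on $(\bar a,\infty)$;
\item[(ii)] $R(a)-a$ is nonincreasing and at most $r$;
\item[(iii)] $r\exp\int_0^{\bar a}db/R(b)\le1$.
\end{enumerate}
In that case,
\begin{equation}\label{eq:price}
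t_G(a)=r\exp\int_0^a\frac{db}{R(b)}\qquad\text{for }0<a\le\bar a.
\end{equation}
\end{lemma}

The central fact is that raising the frontier below $a$ preserves security at $a$.

\begin{lemma}[Comparison]\label{lem:compare}
Let $G_1$ be $r$-secure and let $G$ be any distribution on $[r,1]$. Suppose $a=A_G(p(h,G))>0$. If $R_{G_1}\le R_G$ on $(0,a)$ and $R_{G_1}(a)=R_G(a)$, then $C(h)\ge a$.
\end{lemma}

Now let $G_1$ and $G_2$ be $r$-secure. The function $\max\{R_{G_1},R_{G_2}\}$ satisfies (i)--(iii) with $\bar a=\max_iS_{G_i}(r)$, so it is the frontier of some $G$. At each $a$, Lemma \ref{lem:compare} applies with whichever $G_i$ attains the maximum. So $G$ is $r$-secure. By \eqref{eq:price}, $t_G\le t_{G_i}$ wherever the latter is defined. Hence $A_G\ge\max\{A_{G_1},A_{G_2}\}$.

The set of $r$-secure distributions contains the point mass at $r$ and is compact by Lemma \ref{lem:usc}. Let $G_r$ maximize $\int_r^1A_G(p)\,dp$ on this set. Combining $G_r$ with another $r$-secure $G'$ cannot increase the integral, so continuity gives $A_{G_r}\ge A_{G'}$ everywhere. Since $A_G$ determines $G$, part (a) follows.

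\medskip
\noindent\textbf{Step Four: Truncate.}
Truncating an $r$-secure distribution at $B\ge r$ leaves profit and $A_G$ unchanged up to $B$, and makes higher prices earn nothing. It weakly lowers $p(h,G)$ for every $h$, so it preserves security.

Let $\mathcal R$ be the set in part (b). It contains $\mu$, because $\Lambda_\mu(x)\ge\min\{x,\mu\}$ and $S_F(x)\ge(\mu-x)^+$. If $r\in\mathcal R$, then $\Lambda_r(r)\le\mu\le\Lambda_r(1)$, so $\Lambda_r(B)=\mu$ for some $B\in[r,1]$. The truncation of $G_r$ at $B$ has mean $\mu$. Its surplus at $x\le B$ is $\mu-\Lambda_r(x)\le S_F(x)$, and its surplus above $B$ is zero. It is therefore Bayes plausible, and $V^*\ge\mu-r$.

It remains to show that $r=\mu-V^*$ belongs to $\mathcal R$. This is known if $V^*=0$. Otherwise, apply Lemma \ref{lem:scale} to an optimal $G$. The resulting $G'$ is $r$-secure and Bayes plausible, so $\Lambda_r+S_F\ge\Lambda_{G'}+S_{G'}=\mu$. This proves (b).

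Part (c) is the case $\alpha=1$ of Theorem \ref{thm:cost}(b), whose statement and proof do not involve $c$. For entropy penalties, the difficulty is that a belief under which $p$ beats $r$ may lead the seller to an intermediate price, which costs the buyer less. Lemma \ref{lem:ray} shows that Nature can then reach the intermediate price at a correspondingly smaller penalty.

\subsection{Generalizing to $c>0$}

With a positive cost the buyer may want a signal at which she does not trade. Following Libgober (2026), I condition on $z>0$, an event whose probability is denoted $\alpha$. No chain rule is needed, because the class of penalties is closed under this conditioning. Let $*$ be an extra signal label. Set $C_1=C$, and for $0<\alpha<1$ define
\[
C_\alpha(H\|G)=\frac1\alpha\inf_{0<\hat\alpha\le1}C\big((1-\hat\alpha)\delta_*+\hat\alpha H\ \big\|\ (1-\alpha)\delta_*+\alpha G\big).
\]

\begin{lemma}\label{lem:cond}
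$C_\alpha$ is a penalty. Let $V_\alpha$ be the payoff it defines. If $\PP_G[z>0]=\alpha>0$ and $G^+$ is $G$ conditional on $z>0$, then $V(G)=\alpha V_\alpha(G^+)$.
\end{lemma}

Let $G_{\alpha,r}$ be the maximal $r$-secure distribution for $C_\alpha$, with associated functions $Q_{\alpha,r}$ and $\Lambda_{\alpha,r}$. For $(\alpha,r)\in(0,1]^2$, define
\[
\Gamma(\alpha,r)=\min_{x\in[-c,1-c]}\ \{S_F(x)+\alpha\Lambda_{\alpha,r}(x)\}.
\]

\begin{theorem}[$c>0$]\label{thm:cost}
Let $C$ be any penalty and $F$ any prior.
\begin{enumerate}
\item[(a)] If $V^*>0$, then
\[
V^*=\max\big\{\Gamma(\alpha,r)-\alpha r:\ \Gamma(\alpha,r)\ge\max\{\mu-c,\alpha r\}\big\}.
\]
Each maximizer $(\alpha,r)$ gives an optimal distribution. With probability $1-\alpha$ the buyer receives a single nonpositive signal. Otherwise her signal is drawn from the truncation of $G_{\alpha,r}$ with mean $\Gamma(\alpha,r)/\alpha$. Her own belief is a worst case, and under it the seller charges $r$.
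\item[(b)] Let $r<p\le1$. If $C$ is a constraint penalty, then so is $C_\alpha$, and $Q_{\alpha,r}(p)=J_\alpha(r/p)$, where $J_\alpha$ is the inversion for $C_\alpha$. If $C$ is an entropy penalty, then $Q_{\alpha,r}(p)=A'(p)$, where $A$ is the unique solution of
\begin{equation}\label{eq:ode}
A'(p)=I_{N(A(p))}(r/p),\quad A(r)=0,\qquad N(a)=-\log\frac{(e^{-\eta(\alpha a)}-1+\alpha)^+}{\alpha}.
\end{equation}
\end{enumerate}
\end{theorem}

If $V^*=0$, every experiment is optimal. Proposition \ref{prop:positive} says when this happens for atomless priors.

\section{Additional Discussion and Results}

Computing $J_\alpha$ involves only three-point distributions: the buyer's $(1-\alpha,\alpha(1-y),\alpha y)$ and the seller's $(1-\hat\alpha,\hat\alpha(1-x),\hat\alpha x)$. For several familiar balls of radius $\eta$, conditioning just changes the radius.

Let $D$ be the R\'enyi divergence $\frac1{\rho-1}\log\E_G[(dH/dG)^\rho]$ of order $\rho\in(0,\infty)$, read as $D_{KL}$ at $\rho=1$. Suppose $d=D(H\|G)<\infty$, and let $Z=1-\alpha+\alpha e^{-d}$. Substituting into the definition gives
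\begin{multline}\label{eq:renyi}
D\big((1-\hat\alpha)\delta_*+\hat\alpha H\,\big\|\,(1-\alpha)\delta_*+\alpha G\big)\\
=-\log Z+D\big(\mathrm{Bernoulli}(\hat\alpha)\,\big\|\,\mathrm{Bernoulli}(\alpha e^{-d}/Z)\big).
\end{multline}
The minimum over $\hat\alpha$ is $-\log Z$ for every $\rho$. So Libgober's amplified radius, $-\log((e^{-\eta}-1+\alpha)/\alpha)$, is correct for R\'enyi balls of all orders. These include Hellinger and $\chi^2$ balls.

For the reverse divergence $D_{KL}(G\|H)$, the corresponding expression is $d_{KL}(\alpha\|\hat\alpha)+\alpha D_{KL}(G\|H)$, so the conditional radius is $\eta/\alpha$. For total variation, Nature does best by moving mass from the second of the three points to the third. This gives $J_\alpha(x)=(x-\eta/\alpha)^+$ for $x<1$, so demand is a unit-elastic curve shifted down by a constant.

The multiplier criterion differs qualitatively from entropy balls. By \eqref{eq:ode}, when $V^*>0$ the signal $r$ has unconditional probability $1-e^{-\eta(0)}$. The atom that Libgober finds at the price is thus present exactly when some positive amount of disagreement goes unpenalized. Under the multiplier criterion it disappears.

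Outside the two explicit classes, $G_r$ is identified by maximality and I do not have a formula for it. It does retain a version of seller indifference. For about what the buyer would lose at a price, Nature can make that price nearly optimal.

\begin{proposition}\label{prop:tight}
Let $C$ be any penalty. Let $p_0>r$ be such that $0<Q_r(p)<Q_r(p_0)$ for all $p$ slightly above $p_0$. For every $\varepsilon>0$ there is $H\ll G_r$ with $C(H\|G_r)\le A_{G_r}(p_0)+\varepsilon$ under which $p_0$ earns within $\varepsilon$ of the maximal profit.
\end{proposition}

Theorem \ref{thm:zero} exhibits one efficient optimum. Under a mild condition, all optima have the same outcome. Let $\bar v$ be the largest point in the support of $F$.

\begin{proposition}\label{prop:unique}
Suppose $c=0$, $F$ has no atom at $\bar v$, and $Q_{r^*}(\bar v)>0$. Then every optimal distribution is $r^*$-secure. The last hypothesis holds for every entropy penalty.
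\end{proposition}

Finally, I determine when the buyer's payoff is positive. Call $\alpha\in(0,1]$ \emph{defensible} if $\inf\{C_\alpha(h):h(y)>x\}>0$ for some $x,y\in(0,1)$. That is, conditional on trade, Nature cannot make rare events look nearly certain for free.

\begin{proposition}\label{prop:positive}
Suppose $F$ is atomless. Then $V^*>0$ if and only if
\[
c<\frac1\alpha\int_{1-\alpha}^1F^{-1}(u)\,du\qquad\text{for some defensible }\alpha.
\]
For an entropy penalty, $\alpha$ is defensible if and only if $\alpha>1-e^{-\eta(0)}$.
\end{proposition}

For an entropy ball with $\eta>0$, this recovers Libgober's threshold $c<\E[v\mid v\ge F^{-1}(e^{-\eta})]$. Under the multiplier criterion, the buyer's payoff is positive for every $c<\bar v$, however small $\theta>0$ is.

\section{Detailed Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:rank}]
For $y\in(0,1]$ let $P(y)=\max\{p:Q_G(p)\ge y\}$. Then $P(y)\ge p$ if and only if $y\le Q_G(p)$. So $P$ carries the uniform distribution to $G$, and carries $h$ to a distribution $H\ll G$ with $Q_H=h\circ Q_G$. By \eqref{eq:dp}, $C(H\|G)\le C(h)$.

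Conversely, take $H\ll G$. Let $K$ draw $y$ uniformly from $[Q_G(z+),Q_G(z)]$ given $z$. This is the randomized quantile transform: $KG$ is uniform, and $P(y)=z$ almost surely under $G$, hence also under $H$. So $h=KH$ is a distortion that $P$ carries to $H$. By \eqref{eq:dp}, $C(h)\le C(H\|G)$.

Ironing is the kernel that redraws $y$ uniformly within its interval and leaves other points fixed. Dilution is the kernel that sends $y$ to $\beta y$ with probability $\beta$, and otherwise draws uniformly from $(\beta,1]$. Both preserve the uniform distribution, so \eqref{eq:dp} applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:usc}]
Fix $h$ and let $G_n\to G$. Pass to a subsequence along which $p_n=p(h,G_n)$ converges to some $p$. Weak convergence gives $\limsup Q_{G_n}(p_n)\le Q_G(p)$. So at each continuity point $q\ge0$ of $Q_G$,
\[
q\,h(Q_G(q))=\lim q\,h(Q_{G_n}(q))\le\limsup p_nh(Q_{G_n}(p_n))\le p\,h(Q_G(p)).
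\]
By left-continuity, the outer inequality extends to all $q\ge0$. Hence $p\ge p(h,G)$. Since $S_{G_n}\to S_G$ uniformly, $\lim S_{G_n}(p_n)\le S_G(p(h,G))$. By Lemma \ref{lem:rank}, $V$ is therefore an infimum of upper semicontinuous functions. The Bayes plausible distributions form a compact set, so $V^*$ is attained.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:frontier}]
Suppose $R=R_G$. The function $A_G$ is continuous and strictly increasing up to the top of the support, and $Q_G$ is left-continuous. This gives (i). Property (ii) follows from
\begin{equation}\label{eq:total}
R_G(a)-a=\E_G\big[z\,\mathbf 1\{z\ge t_G(a)\}\big]-S_G(r)\qquad\text{for }0<a\le\bar a.
\end{equation}
The substitution $b=A_G(p)$ gives $\int_0^adb/R(b)=\int_r^{t_G(a)}dp/p$. This is \eqref{eq:price}, which implies (iii).

Conversely, suppose (i)--(iii) hold. Define $t$ on $[0,\bar a]$ by the right side of \eqref{eq:price}, and let $A$ be its inverse. Put $Q(p)=R(A(p))/p$ on $(r,t(\bar a)]$, with $Q=1$ below this interval and $Q=0$ above it. Since $t$ is absolutely continuous with $t'=t/R$ almost everywhere, a change of variables gives $A(p)=\int_r^pQ$. By (ii), $W(p)=pQ(p)-A(p)$ is nonincreasing on $[r,t(\bar a)]$.

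Take $p_1<p_2$ in this interval. On $[p_1,p_2]$ the function $(W(p_1)+A(p))/p$ has derivative $(W(p)-W(p_1))/p^2\le0$ almost everywhere. Therefore
\[
Q(p_2)\le\frac{W(p_1)+A(p_2)}{p_2}\le\frac{W(p_1)+A(p_1)}{p_1}=Q(p_1).
\]
So $Q$ is nonincreasing and left-continuous. It is the demand of a distribution on $[r,1]$ whose frontier is $R$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
Let $p=p(h,G)>r$, $y_0=Q_G(p)$ and $\Pi=p\,h(y_0)$. Every price below $p$ earns strictly less than $\Pi$ under $(h,G)$. In particular $\Pi>r$, so $y_0>0$ and $p=t_G(a)$. Also $R_{G_1}(a)=py_0>0$, so $p_1=t_{G_1}(a)$ is defined.

Replace $h$ on $[y_0,1]$ by its greatest convex minorant there. This is an ironing. It leaves $h(y_0)$ unchanged and weakly lowers $h$, so prices below $p$ still earn less than $\Pi$. It suffices to prove $C(h)\ge a$ for this new $h$.

Let $\beta=p/p_1$. By \eqref{eq:price}, $t_G(b)/t_{G_1}(b)$ is at most one and nonincreasing on $(0,a]$. Hence $\beta\le1$ and
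\begin{equation}\label{eq:ratio}
\beta\,t_{G_1}(b)\le t_G(b)\qquad\text{for }0<b\le a.
\end{equation}
Apply $h^\beta$ to $G_1$. The frontiers agree at $a$, so $Q_{G_1}(p_1)=\beta y_0$, and the price $p_1$ earns $p_1\beta h(y_0)=\Pi$. I claim that every lower price earns less.

Prices up to $r$ earn at most $r<\Pi$. Any other price below $p_1$ is $t_1=t_{G_1}(b)$ for some $b\in(0,a)$. Write
\[
t=t_G(b),\qquad y=Q_G(t)\ge y_0,\qquad w=Q_{G_1}(t_1)/\beta.
\]
If $w\ge1$ or $h(w)\le w$, then $t_1$ earns at most $t_1Q_{G_1}(t_1)$, which is at most $r$ because $G_1$ is secure. So suppose $w<1$ and $h(w)>w$. Then $t_1$ earns $\beta t_1h(w)$, and there are two cases.

If $w\le y$, then \eqref{eq:ratio} gives $\beta t_1h(w)\le t\,h(y)<\Pi$.

If $w>y$, note that $u\mapsto h(u)-u$ is convex on $[y_0,1]$, positive at $w$ and zero at $1$. So $h(y)-y\ge h(w)-w>0$, and hence $h(y)/y\ge h(w)/w$. It follows that
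\[
\beta t_1h(w)=R_{G_1}(b)\frac{h(w)}w\le R_G(b)\frac{h(y)}y=t\,h(y)<\Pi.
\]

This proves the claim, so $p(h^\beta,G_1)\ge p_1$. Security of $G_1$ now gives $C(h)\ge C(h^\beta)\ge A_{G_1}(p_1)=a$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cond}]
There is nothing to prove if $\alpha=1$. Otherwise, taking $\hat\alpha=\alpha$ gives $C_\alpha(G\|G)=0$. Extending a kernel so that it fixes $*$ gives \eqref{eq:dp} for $C_\alpha$.

For $H\ll G$, let $\hat\alpha=\PP_H[z>0]$. If $\hat\alpha=0$, the price is zero, and Nature does at least as well with $H=G$. If $\hat\alpha>0$, then $p^*(H)=p^*(H^+)$, and buyer surplus is $\alpha S_{G^+}(p^*(H^+))$. Merging the nonpositive signals into $*$ shows that
\[
C(H\|G)\ge C\big((1-\hat\alpha)\delta_*+\hat\alpha H^+\ \big\|\ (1-\alpha)\delta_*+\alpha G^+\big).
\]
Equality holds if $H$ and $G$ agree conditional on $z\le0$, since one kernel then reverses the merger for both. Taking the infimum over $\hat\alpha$ and $H^+\ll G^+$ gives the result.
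\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cost}(a)]
Let $G$ be optimal, and let $\alpha=\PP_G[z>0]$, which is positive because $V^*>0$. By Lemma \ref{lem:cond}, $V_\alpha(G^+)=V^*/\alpha$. Apply Lemma \ref{lem:scale} to $G^+$ and $C_\alpha$ to obtain $r$ and $G'$. Then
\[
T:=\E_G[z^+]=\alpha r+V^*\ge\max\{\mu-c,\alpha r\}.
\]
Also $\alpha S_{G'}\le\alpha S_{G^+}\le S_G\le S_F$. So for every $x$,
\[
T=\alpha S_{G'}(x)+\alpha\Lambda_{G'}(x)\le S_F(x)+\alpha\Lambda_{\alpha,r}(x).
\]
Thus $\Gamma(\alpha,r)\ge T$. The pair $(\alpha,r)$ is feasible, and its objective is at least $V^*$.

Conversely, let $(\alpha,r)$ be feasible and write $\Gamma=\Gamma(\alpha,r)$. Taking $x=1-c$ gives $\alpha r\le\Gamma\le\alpha\Lambda_{\alpha,r}(1-c)\le\alpha(1-c)$. So $\alpha\Lambda_{\alpha,r}(B)=\Gamma$ for some $B\in[r,1-c]$. Taking $x=-c$ gives $\mu-c\le\Gamma\le\mu-c+(1-\alpha)c$. So $(1-\alpha)\lambda+\Gamma=\mu-c$ for some $\lambda\in[-c,0]$.

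Let $G$ put probability $1-\alpha$ on $\lambda$ and probability $\alpha$ on the truncation of $G_{\alpha,r}$ at $B$. Its mean is $\mu-c$, and
\[
S_G(x)=\begin{cases}\mu-c-x&x\le\lambda,\\ \Gamma-\alpha\Lambda_{\alpha,r}(x)&\lambda\le x\le B,\\ 0&x\ge B.\end{cases}
\]
Each line is at most $S_F(x)$, so $G$ is Bayes plausible. The truncation is $r$-secure for $C_\alpha$. Hence $p^*(G)=r$, and Lemma \ref{lem:cond} gives $V(G)=S_G(r)=\Gamma-\alpha r$.
\end{proof}

The formula for entropy penalties rests on the following inequality. Write $X(x,y)=1-e^{-d_{KL}(x\|y)}$.

\begin{lemma}\label{lem:ray}
Fix $\kappa>1$. For $0<u<1/\kappa$, let $x=1-u$ and $y=1-\kappa u$. Then $X(x,y)\,x/(1-x)$ is nondecreasing in $u$.
\end{lemma}

\begin{proof}
Write $d(u)=d_{KL}(x\|y)=x\log(x/y)-u\log\kappa$, and let $\tau=\log(\kappa x/y)>0$. Differentiating gives $d'=e^\tau-1-\tau$. Since $x/y=x+ue^\tau$, we also have
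\[
e^d=(x/y)e^{-u\tau}=xe^{-u\tau}+ue^{x\tau}.
\]
The logarithmic derivative of $(1-e^{-d})x/u$ is $d'/(e^d-1)-1/(ux)$. It is nonnegative if $g(\tau)\ge0$, where, with $u$ and $x$ held fixed,
\[
g(s)=1+ux(e^s-1-s)-xe^{-us}-ue^{xs}.
\]
Now $g(0)=g'(0)=0$, and $g''(s)=ux(e^s-ue^{-us}-xe^{xs})\ge0$ for $s\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cost}(b)]
Throughout, security refers to $C_\alpha$.

\emph{Constraint penalties.} By its definition, $C_\alpha$ takes only the values $0$ and $\infty$. Lemma \ref{lem:rank}, applied to two-point distributions, gives $\varphi_\alpha(y)=\sup\{h(y):C_\alpha(h)=0\}$. This function is nondecreasing and lower semicontinuous, and $\varphi_\alpha(0)=0$. So $J_\alpha$ is well defined, nondecreasing and right-continuous.

A distribution $G$ on $[r,1]$ is $r$-secure if and only if $p\,h(Q_G(p))\le r$ for all $p>r$ and all $h$ with $C_\alpha(h)=0$. This is equivalent to $Q_G(p)\le J_\alpha(r/p)$ on $(r,1]$. The right side is nonincreasing and left-continuous in $p$, so it is the demand of a distribution on $[r,1]$. That distribution is maximal.

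\emph{Entropy penalties.} Let $D(h)$ be the relative entropy of $h$ with respect to the uniform distribution, and let
\[
\xi(a)=(1-e^{-\eta(\alpha a)})/\alpha.
\]
The function $\xi$ is nonnegative, nondecreasing, concave and continuous, and $e^{-N}=(1-\xi)^+$. If $D(h)=\infty$, then $C_\alpha(h)=\infty$. Otherwise \eqref{eq:renyi} gives $\alpha C_\alpha(h)=\psi(-\log(1-\alpha+\alpha e^{-D(h)}))$. Hence, for $a\ge0$,
\begin{equation}\label{eq:afford}
C_\alpha(h)\le a\quad\Longleftrightarrow\quad D(h)<\infty\ \text{ and }\ 1-e^{-D(h)}\le\xi(a).
\end{equation}

The function $f(p,a)=I_{N(a)}(r/p)$ is continuous, takes values in $[0,1]$, and is nonincreasing in both arguments. By Peano's theorem, \eqref{eq:ode} has a solution $A$ on $[r,1]$. Suppose $\tilde A\ge0$ is absolutely continuous, $\tilde A(r)=0$ and $\tilde A'\le f(p,\tilde A)$ almost everywhere. Then $\tilde A-A$ has a nonpositive derivative almost everywhere on the set where it is positive, so $\tilde A\le A$. In particular the solution is unique.

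Since $A'$ is continuous and nonincreasing, it is the demand $Q$ on $(r,1]$ of a distribution on $[r,1]$. This distribution is $r$-secure. Indeed, if $h$ induces a price $p>r$, then $h(Q(p))>r/p\ge Q(p)>0$, and
\[
D(h)\ge d_{KL}\big(h(Q(p))\,\|\,Q(p)\big)>d_{KL}\big(r/p\,\|\,Q(p)\big)=N(A(p)).
\]
By \eqref{eq:afford}, $C_\alpha(h)>A(p)$.

By the comparison above, maximality follows if every $r$-secure $G$ satisfies $Q_G(p)\le f(p,A_G(p))$ on $(r,1]$. Suppose this fails at $p$, and let $y=Q_G(p)$ and $a=A_G(p)$. Then $0<y\le r/p$, $a>0$ and $X(r/p,y)<\xi(a)$. Choose $x\in(r/p,1)$ with $X(x,y)<\xi(a)$, and put $\Pi=px>r$.

Let $h$ be piecewise linear through $(0,0)$, $(y,x)$ and $(1,1)$. Let $q$ be the smallest maximizer of $t\,h(Q_G(t))$ over $t\in[0,p]$. Write $y_1=Q_G(q)$ and $x_1=h(y_1)$. Then $qx_1\ge\Pi$, so $q>r$. By security $y\le y_1\le r/q<1$, and hence $x\le x_1<1$.

Let $h_1$ be piecewise linear through $(0,0)$, $(y_1,x_1)$ and $(1,1)$. It agrees with $h$ on $[y_1,1]$. So under $h_1$ every price below $q$ earns less than $q$ does. Thus $p(h_1,G)\ge q$, and security requires
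\begin{equation}\label{eq:need}
C_\alpha(h_1)\ge A_G(q).
\end{equation}

The point $(y_1,x_1)$ lies on the segment from $(y,x)$ to $(1,1)$. Therefore
\[
\frac{X(x_1,y_1)}{X(x,y)}\le\frac{1/x_1-1}{1/x-1}\le\frac{q-\Pi}{p-\Pi}\le\frac{q-r}{p-r}\le\frac{A_G(q)}{a}.
\]
These inequalities use, in order, Lemma \ref{lem:ray}, $qx_1\ge\Pi=px$, $r<\Pi<q\le p$, and concavity of $A_G$. Since $\xi$ is concave and nonnegative,
\[
1-e^{-D(h_1)}=X(x_1,y_1)<\frac{A_G(q)}a\,\xi(a)\le\xi(A_G(q)).
\]
By \eqref{eq:afford} and continuity of $\xi$, this gives $C_\alpha(h_1)<A_G(q)$, contradicting \eqref{eq:need}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tight}]
Write $R$ for the frontier of $G_r$. Choose $p_1\in(p_0,p_0+\varepsilon)$ below the top of its support, and let $a_i=A_{G_r}(p_i)$. Define $\tilde R(a)=R(a_0)+a-a_0$ on $(a_0,a_1]$, and $\tilde R=R$ elsewhere. By \eqref{eq:total} and the hypothesis on $p_0$, $\tilde R>R$ on $(a_0,a_1]$. By Lemma \ref{lem:frontier}, $\tilde R$ is the frontier of some $\tilde G$. It has the same demand as $G_r$ up to $p_0$, and $t_{\tilde G}(a_1)<p_1$.

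Since $G_r$ is maximal, $\tilde G$ is not secure. So some $h$ has $C(h)<a$, where $a=A_{\tilde G}(p(h,\tilde G))$. Lemma \ref{lem:compare} forces $a\in(a_0,a_1]$, so $p(h,\tilde G)\in(p_0,p_1)$. Consequently, every price up to $p_0$ earns at most $p_1h(Q_r(p_0))$ under $(h,\tilde G)$, and hence under $(h,G_r)$. The same bound holds under $(h,G_r)$ for prices in $[p_0,p_1]$.

Since $C(h)<a_1$ and $G_r$ is secure, $p(h,G_r)<p_1$. So the maximal profit is at most $p_1h(Q_r(p_0))\le p_0h(Q_r(p_0))+\varepsilon$. Finally, $C(h)<a_1\le a_0+\varepsilon$, and Lemma \ref{lem:rank} supplies $H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unique}]
Let $L(x)=\mu-S_F(x)=\E[\min\{v,x\}]$, so that $\Lambda_{r^*}\ge L$. I first show that equality holds at some $x^*\in[r^*,1]$. If not, there is $\gamma\in(0,1)$ with $\gamma\Lambda_{r^*}\ge L$ on $[r^*,1]$. Multiplying all signals by $\gamma$ multiplies prices and losses by $\gamma$, so it turns $G_{r^*}$ into a $\gamma r^*$-secure distribution. Hence $\Lambda_{\gamma r^*}\ge\gamma\Lambda_{r^*}\ge L$ on $[r^*,1]$. For $x<r^*$, we have $\Lambda_{\gamma r^*}(x)\ge\min\{x,\gamma r^*\}\ge L(x)$, because $\gamma r^*\ge L(r^*)$. This contradicts the minimality of $r^*$.

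Just below $\bar v$, the slope of $\Lambda_{r^*}$ is at least $Q_{r^*}(\bar v)>0$, while the slope of $L$ tends to zero. So $\Lambda_{r^*}(\bar v)>L(\bar v)=\mu$. It follows that $x^*<\bar v$ and $S_F(x^*)>0$. In particular, $V^*\ge\mu-\Lambda_{r^*}(x^*)>0$.

Apply Lemma \ref{lem:scale} to any optimal $G$. By maximality and \eqref{eq:scaled},
\[
S_F(x^*)=\mu-\Lambda_{r^*}(x^*)\le S_{G'}(x^*)=S_G(x^*/\beta)\le S_F(x^*/\beta).
\]
Since $S_F$ is strictly decreasing where it is positive, $\beta=1$. Then $\Lambda_G(p^\dagger)=p^\dagger=r^*$, so $G$ is supported on $[r^*,1]$, and $V(G)=S_G(r^*)$. The last assertion follows from Theorem \ref{thm:zero}(c), because $\eta(\cdot)$ is finite.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:positive}]
Suppose $V^*>0$, and take $\alpha$, $r$ and $G'$ from the first part of the proof of Theorem \ref{thm:cost}(a). The mean of $v$ exceeds $c$ on an event of probability $\alpha$, so it also does on the top $\alpha$ quantiles. Choose $p>r$ with $y=Q_{G'}(p)>0$, and choose $x\in(r/p,1)$. If $h(y)>x$, then the seller's perceived profit exceeds $px$, and so does his price. By security, $C_\alpha(h)\ge A_{G'}(px)>0$. Thus $\alpha$ is defensible.

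Conversely, let $\alpha$ satisfy the displayed condition, with $C_\alpha(h)\ge k>0$ whenever $h(y)>x$. On the top $\alpha$ quantiles, $v-c$ has a nondegenerate distribution with mean $m>0$. Let $r=m-y\varepsilon$, and let $G^+$ put probability $1-y$ on $r$ and $y$ on $r+\varepsilon$. For small $\varepsilon>0$, $G^+$ is a mean-preserving contraction of that distribution, $r/(r+\varepsilon)\ge x$, and $y\varepsilon\le k$. Any $h$ that induces the higher price has $h(y)>x$, so $G^+$ is $r$-secure for $C_\alpha$.

Pool the remaining values into one signal, and call the resulting distribution $G$. If $\alpha=1$ or the pooled signal is nonpositive, Lemma \ref{lem:cond} gives $V(G)=\alpha y\varepsilon>0$. If the pooled signal is positive, it lies below $r$ for small $\varepsilon$. Relabeling it as $0$ changes no penalty, weakly raises the price under each belief, and weakly lowers surplus at each price. So $V(G)\ge\alpha y\varepsilon$ in this case too.

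Now take an entropy penalty. If $\alpha\le1-e^{-\eta(0)}$, then $\xi(0)\ge1$. By \eqref{eq:afford}, every piecewise linear $h$ has $C_\alpha(h)=0$, so $\alpha$ is not defensible. Otherwise $\xi(a)<1$ for some $a>0$. Choose $0<y<x<1$ with $X(x,y)>\xi(a)$. By \eqref{eq:afford}, $h(y)>x$ implies $C_\alpha(h)>a$.
\end{proof}

\section{Supplement}

\begin{example}\label{ex:contam}
This example shows that comparing each price only with $r$ does not identify $G_r$ in general. Let $\varepsilon$ be the smallest weight such that $H=(1-\varepsilon)G+\varepsilon H'$ for some distribution $H'$. Put $k=\varepsilon/(1-\varepsilon)$ and $C(H\|G)=\theta k$. Kernels preserve such mixtures, so $C$ is a penalty. Making $p$ as profitable as $r$ takes $k=(r-pQ(p))/(p-r)$. The analogue of Theorem \ref{thm:zero}(c) would therefore be
\begin{equation}\label{eq:naive}
pA'(p)=r-(p-r)A(p)/\theta,\qquad A(r)=0.
\end{equation}
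Consider instead the solution of the linear equation
\[
pA'(p)=r-\frac1\theta\int_r^pA(t)\,dt,\qquad A(r)=0,
\]
on an interval $[r,B]\subset[r,1]$ where $Q=A'>0$. Then $Q$ decreases from $Q(r)=1$, so it is the demand of a distribution on $[r,B]$. Suppose a belief with $k<\infty$ induces a price $p>r$. For $r<q<p$,
\[
p\big(Q(p)+kQ_{H'}(p)\big)\ge q\big(Q(q)+kQ_{H'}(p)\big).
\]
Hence $k\ge(qQ(q)-pQ(p))/(p-q)$, and letting $q\uparrow p$ gives $\theta k\ge A(p)$. So this distribution is $r$-secure. But $\int_r^pA<(p-r)A(p)$, so $A$ strictly exceeds the solution of \eqref{eq:naive} on $(r,B]$.
\end{example}

\begin{example}\label{ex:support}
This example shows that full trade can fail if the seller may believe in signals that never occur. Let $c=0$ and let $F$ be uniform. Admit every belief $H=\frac12G+\frac12H'$ with $H'$ on $[0,1]$, whether or not $H'\ll G$. These sets of beliefs respect data processing. When $H'=\delta_1$, the seller expects a profit of at least $1/2$, so he charges at least $1/2=\mu$. Any $G$ under which trade is certain for every admissible belief thus gives the buyer zero.

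Now let $G$ be uniform on $\{1/6,\,5/8,\,17/24\}$. It is Bayes plausible, being a mean-preserving contraction of the tercile means $\{1/6,\,1/2,\,5/6\}$. Fix $H'$ and let $k=Q_{H'}(5/8)$. Twice the profit at $5/8$ is $\frac58(\frac23+k)$. Twice the profit at any higher price is at most $\max\{\frac{17}{24}(\frac13+k),\,k\}$, which is smaller for every $k\in[0,1]$. So the price never exceeds $5/8$, and the buyer obtains at least $S_G(5/8)=1/36$.
\end{example}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=2pt}
\item Alonso, R., and O. C\^amara (2016): ``Bayesian Persuasion with Heterogeneous Priors,'' \emph{Journal of Economic Theory}, 165, 672--706.
\item Cerreia-Vioglio, S., L. P. Hansen, F. Maccheroni, and M. Marinacci (2020): ``Making Decisions under Model Misspecification,'' arXiv:2008.01071.
\item Dworczak, P., and A. Pavan (2022): ``Preparing for the Worst but Hoping for the Best: Robust (Bayesian) Persuasion,'' \emph{Econometrica}, 90, 2017--2051.
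\item Hansen, L. P., and T. J. Sargent (2001): ``Robust Control and Model Uncertainty,'' \emph{American Economic Review}, 91(2), 60--66.
\item Kosterina, S. (2022): ``Persuasion with Unknown Beliefs,'' \emph{Theoretical Economics}, 17, 1075--1107.
\item Lacker, D. (2015): ``Law Invariant Risk Measures and Information Divergences,'' arXiv:1510.07030.
\item Libgober, J. (2026): ``Disagreeing About What the Buyer Might Learn,'' arXiv:2609.33057.
\item Liese, F., and I. Vajda (2006): ``On Divergences and Informations in Statistics and Information Theory,'' \emph{IEEE Transactions on Information Theory}, 52, 4394--4412.
\item Maccheroni, F., M. Marinacci, and A. Rustichini (2006): ``Ambiguity Aversion, Robustness, and the Variational Representation of Preferences,'' \emph{Econometrica}, 74, 1447--1498.
\item Myerson, R. B. (1981): ``Optimal Auction Design,'' \emph{Mathematics of Operations Research}, 6, 58--73.
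\item Roesler, A.-K., and B. Szentes (2017): ``Buyer-Optimal Learning and Monopoly Pricing,'' \emph{American Economic Review}, 107, 2072--2080.
\item van Erven, T., and P. Harremo\"es (2014): ``R\'enyi Divergence and Kullback-Leibler Divergence,'' \emph{IEEE Transactions on Information Theory}, 60, 3797--3820.
\end{list}

\end{document}
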